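\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem A}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\title{A short solution of Mohar's problem on non-positive inertia,\\ with exponent $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elphick, Kumar, Pragada and Spier answered a question of Mohar by constructing non-singular graphs with $k$ negative eigenvalues and $\Theta(k^{7/3})$ positive eigenvalues. We give a one-page proof that uses a new graph and computes no eigenvalues. The graph has $m^5$ vertices, and its adjacency matrix is a positive definite matrix minus a matrix of rank at most $6m^2$. The proof yields every exponent in $[1,5/2]$, and in particular $7/3$.
\end{abstract}

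\section{Introduction}

Write $n^+(G)$ and $n^-(G)$ for the numbers of positive and negative adjacency eigenvalues of a simple graph $G$, counted with multiplicity. The graph is \emph{non-singular} if $0$ is not an eigenvalue.

\paragraph{Previous results.}
Mohar asked whether every graph with $k$ non-positive eigenvalues has $O(k^2)$ vertices (see \cite[Problem 1.4]{EKPS}). Akbari, Elphick, Kumar, Pragada and Tang \cite{AEKPT} conjectured that $n^+\le\binom{n^-+1}{2}$ for every graph. A family of Charles, Farber, Johnson and Kennedy-Shaffer \cite{CFJK}, rediscovered by Chen and Li \cite{CL}, exceeds this bound by one. Elphick, Kumar, Pragada and Spier then showed that no quadratic bound holds.

\begin{known}[{\cite[Theorem 1.5]{EKPS}}]
There is a sequence of non-singular graphs with $n^-\to\infty$ and $n^+=\Theta\big((n^-)^{7/3}\big)$.
\end{known}

They deduce the same statement for every exponent in $[1,7/3]$. They also announce the exponent $8/3$, without giving the construction. We know of no other proof of Theorem~A.

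\paragraph{What is new.}
We prove the following two statements. Theorem~A is the case $s=7/3$ of the second.

\begin{theorem}\label{thm:graph}
For every integer $m\ge2$ there is a graph $G_m$ with $m^5$ vertices and at most $6m^2$ non-positive eigenvalues.
\end{theorem}

\begin{theorem}\label{thm:main}
For every real $s\in[1,5/2]$ there is a sequence of non-singular graphs $H_m$ with $n^-(H_m)\to\infty$ and $n^+(H_m)=\Theta\big(n^-(H_m)^s\big)$.
\end{theorem}

The exponent $5/2$ is smaller than the announced $8/3$, but it is the largest for which we know a written proof.

From \cite{EKPS} we take the idea of defining adjacency by a polynomial in coordinate equalities whose negative monomials have low degree. Graphs defined by coordinate equalities were used earlier by Razborov \cite{R} and by Huang and Sudakov \cite{HS}. The proof in \cite{EKPS} checks a seven-variable polynomial in five cases and forms the associated NEPS product of complete graphs. It then determines the spectrum and its signs in six lemmas, using a tensor decomposition and partial derivatives. We simplify both parts.
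\begin{itemize}
\item We impose one linear relation on the coordinates. This allows a short symmetric formula, checked in two cases, whose only negative terms are six quadratic monomials.
\item We replace the spectral calculation by a rank bound.
\end{itemize}

Section~\ref{sec:proof} contains the whole proof. It uses only Sylvester's law of inertia: $n^+$ (respectively $n^-$) is the largest dimension of a subspace on which the quadratic form of the adjacency matrix is positive (respectively negative) definite. Section~\ref{sec:exact} is an optional supplement that gives the exact inertia of our graphs.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The vertex set is
\[
V=\{(a,b)\in\Z_m^3\times\Z_m^3:\ b_1+b_2+b_3=0\},\qquad |V|=m^5.
\]
For vertices $v=(a,b)$ and $v'=(a',b')$, let $x_i\in\{0,1\}$ be the indicator of $a_i=a_i'$, and let $y_i\in\{0,1\}$ be the indicator of $b_i=b_i'$. Define a real symmetric matrix $A$ by
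\begin{equation}\label{eq:def}
A_{vv'}=\max(x_1,x_2,x_3)-(x_1y_1+x_2y_2+x_3y_3)+y_1y_2y_3\,(1+x_1x_2x_3).
\end{equation}

\emph{Step 1: $A$ is the adjacency matrix of a graph $G_m$.}
\begin{itemize}
\item Suppose $b\ne b'$. Any two coordinates of $b$ determine the third, so at most one $y_i$ equals $1$. Hence $A_{vv'}$ is either $\max(x_1,x_2,x_3)$ or $\max(x_1,x_2,x_3)-x_i$ for some $i$. Both lie in $\{0,1\}$.
\item Suppose $b=b'$. Then every $y_i$ equals $1$, and $A_{vv'}=1,1,0,0$ when $x_1+x_2+x_3=0,1,2,3$, respectively. In particular $A_{vv}=0$.
\end{itemize}

\emph{Step 2: $A$ has few non-positive eigenvalues.}
Regard each monomial in the $x_i$ and $y_i$ as a matrix indexed by $(v,v')$. Substituting $\max(x_1,x_2,x_3)=1-(1-x_1)(1-x_2)(1-x_3)$ in \eqref{eq:def} gives
\begin{equation}\label{eq:split}
A=\underbrace{x_1x_2x_3y_1y_2y_3}_{I}
+\underbrace{\sum_i x_i+x_1x_2x_3+y_1y_2y_3}_{P}
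-\underbrace{\Big(\sum_{i<j}x_ix_j+\sum_i x_iy_i\Big)}_{N},
\end{equation}
where the first term is the identity matrix.

A product of $d$ distinct variables records whether $v$ and $v'$ agree in $d$ specified coordinates. After reordering the vertices, it is a block diagonal matrix with at most $m^d$ all-ones blocks. It is therefore positive semidefinite of rank at most $m^d$. Thus $I+P$ is positive definite and $\rank N\le6m^2$.

For every non-zero $z\in\ker N$ we now have $z^{\mathsf T}Az=z^{\mathsf T}(I+P)z>0$. Hence
\[
n^+(G_m)\ge\dim\ker N\ge m^5-6m^2.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} follows by deleting redundant vertices and adding disjoint edges. Both steps are standard and also appear in \cite{EKPS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a graph $G$ satisfies $A(G)z=0$ with $z_v\ne0$. Replace the standard basis vector $e_v$ by $z$. In the new basis the quadratic form of $A(G)$ has matrix $(0)\oplus A(G-v)$, so deleting $v$ changes neither $n^+$ nor $n^-$.

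Delete vertices from $G_m$ in this way until it is non-singular. Let $H_m$ be the disjoint union of the result with $t=\lceil m^{5/s}\rceil$ copies of $K_2$. Each copy contributes the eigenvalues $1$ and $-1$, so $H_m$ is non-singular. Since $m^2\le t\le m^5$, Theorem~\ref{thm:graph} gives
\[
t\le n^-(H_m)\le7t,\qquad m^5-6m^2\le n^+(H_m)\le2m^5.
\]
So $n^-(H_m)=\Theta(m^{5/s})$ and $n^+(H_m)=\Theta(m^5)=\Theta\big(n^-(H_m)^s\big)$.
\end{proof}

\section{Supplement: the exact inertia}\label{sec:exact}

The graphs of \cite{EKPS} with exponent $7/3$ are vertex-transitive. Our construction also gives vertex-transitive examples, for both $7/3$ and $5/2$, with no vertices deleted or added.

Let $G_{m,\ell}$ be defined by \eqref{eq:def} on the abelian group
\[
\Gamma=\Z_m^3\times B,\qquad B=\{b\in\Z_\ell^3:\ b_1+b_2+b_3=0\}.
\]
Step~1 applies unchanged, and $A_{vv'}$ depends only on $v-v'$. So $G_{m,\ell}$ is a Cayley graph of order $m^3\ell^2$, and $G_{m,m}=G_m$.

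\begin{proposition}
For $\ell\ge m\ge3$ the graph $G_{m,\ell}$ is non-singular, and
\[
n^-(G_{m,\ell})=
\begin{cases}
6(m-1)^2&\text{if }\ell=m,\\
3(m-1)^2+3m(\ell-1)&\text{if }\ell>m.
\end{cases}
\]
In particular, $n^+=\Theta\big((n^-)^{5/2}\big)$ for $G_{m,m}$, and $n^+=\Theta\big((n^-)^{7/3}\big)$ for $G_{m,m^2}$.
\end{proposition}

\begin{proof}
Each monomial in \eqref{eq:split} is the indicator of $v-v'\in K$ for a subgroup $K$ of $\Gamma$. A character of $\Gamma$ is an eigenvector of this matrix, with eigenvalue $|K|$ if the character is trivial on $K$, and $0$ otherwise.

Write a character as $\alpha_1(a_1)\alpha_2(a_2)\alpha_3(a_3)\beta(b)$, and put $T=\{i:\alpha_i\ne1\}$. Say that $\beta$ has \emph{type $i$} if it is non-trivial and depends only on $b_i$. There are $\ell-1$ characters of $B$ of each type. None has two types, because any two of the subgroups $\{b_i=0\}$ generate $B$. With square brackets denoting indicators, \eqref{eq:split} gives the eigenvalue
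\begin{align*}
1+m^3[T=\emptyset]
&+\ell^2[\beta=1]\Big(1+m^2\sum_i\big[T\subseteq\{i\}\big]-m\sum_{i<j}\big[T\subseteq\{i,j\}\big]\Big)\\
&-\ell m^2\sum_i\big[T\subseteq\{i\}\big]\,\big[\beta=1\text{ or $\beta$ has type $i$}\big].
\end{align*}
The trivial character gives the degree of the graph, which is positive. A character for which no negative term occurs gives an eigenvalue of at least $1$. The remaining characters are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Character & Eigenvalue & Number of characters\\
\midrule
$\beta=1$, $|T|=1$ & $1+\ell^2(m-1)^2-\ell m^2$ & $3(m-1)$\\
$\beta=1$, $|T|=2$ & $1-\ell^2(m-1)$ & $3(m-1)^2$\\
$\beta$ of some type $i$, $T=\{i\}$ & $1-\ell m^2$ & $3(m-1)(\ell-1)$\\
$\beta$ of some type $i$, $T=\emptyset$ & $1-m^2(\ell-m)$ & $3(\ell-1)$\\
\bottomrule
\end{tabular}
\end{center}
The first eigenvalue is positive, since $\ell\ge m$ and $(m-1)^2\ge m$. The second and third are negative. The fourth equals $1$ if $\ell=m$ and is negative if $\ell>m$. The characters form a basis of $\mathbb{C}^\Gamma$, so the result follows.
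\end{proof}

\end{document}
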